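\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Non-intersecting squared Bessel paths with arbitrary starting and ending points: universality at the critical time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ non-intersecting squared Bessel paths with parameter $\alpha>-1$ and arbitrary prescribed starting and ending points. Suppose that the paths start away from the hard edge, and that their limiting density is infinite at the hard edge at two different times. We prove that around the moment of first contact the rescaled paths converge, jointly at several times, to the hard edge Pearcey process. The critical time is a ratio of two explicit determinants, and no regularity of the boundary data is needed. Earlier results required all paths to start, or all paths to end, at the origin. As a special case we obtain the limit at both critical times for paths from $a$ to $b$ with $0<ab<1/4$, as predicted by Delvaux, Kuijlaars, Rom\'an and Zhang. The proof rests on total positivity and on a random partition attached to the paths.
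\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Fix $\alpha>-1$ and put
\begin{equation}\label{defP}
\varphi(z)=\sum_{m=0}^\infty\frac{z^m}{m!\,\Gamma(m+\alpha+1)},\qquad
P_\theta(x,y)=\frac{y^\alpha}{\theta^{\alpha+1}}\,e^{-(x+y)/\theta}\,\varphi\Big(\frac{xy}{\theta^2}\Big).
\end{equation}
Then $P_\theta$ is the transition density of the squared Bessel process at time $\theta/2$, and the corresponding generator is $L=x\partial_x^2+(\alpha+1)\partial_x$. We take $n$ diffusions with transition density $P_{t/n}$ and condition them to go, without intersecting, from $0<a_1\le\dots\le a_n$ at time $0$ to $0\le b_1\le\dots\le b_n$ at time $1$. The boundary data may depend on $n$. The paths are denoted by $x_1(t)<\dots<x_n(t)$. By the Karlin--McGregor formula \cite{KM}, their joint density at several times is proportional to a product of determinants of $P$. Coinciding boundary points are understood as limits.

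Kuijlaars, Mart\'{\i}nez-Finkelshtein and Wielonsky \cite{KMW1,KMW2} analyzed the case $a_j=a$, $b_j=0$. There the paths reach the hard edge $x=0$ at time $t^*=a/(a+1)$. The main theorem of \cite{KMW2} gives the limit of the one-time correlation kernel in a window of size $n^{-1/2}$ in time and $n^{-3/2}$ in space around $(t^*,0)$. The limit is now called the hard edge Pearcey kernel. Other forms of it were found by Desrosiers and Forrester \cite{DF} and, for $\alpha=-1/2$, by Borodin and Kuan \cite{BK}. Delvaux and Vet\H{o} \cite{DV} identified these forms and obtained the multi-time kernel. Recently Kuan \cite{Ku} added a fixed number of inliers to the multi-time result.

In all these results on Bessel paths, one end of the paths is pinned at the origin, and this gives an explicit kernel for finite $n$. With two non-trivial ends less is known. For $a_j=a$, $b_j=b$ and $0<ab<1/4$, Delvaux, Kuijlaars, Rom\'an and Zhang \cite{DKRZ} showed that the paths stay at the hard edge between the two critical times
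\begin{equation}\label{t12}
t^{\pm}=\frac{2a+1\pm\sqrt{1-4ab}}{2(a+b+1)} .
\end{equation}
They predicted that the correlations at $t^\pm$ are those of \cite{KMW2}. This is still described as expected in \cite{LYZ}, and we know of no proof. For non-intersecting Brownian bridges with general data at both ends, universality has been studied in the bulk \cite{AH} and at a soft edge \cite{Hu}.

In this paper we prove that the hard edge Pearcey process governs the first contact with the hard edge for general data at both ends and for every $\alpha>-1$.

\subsection{Statement of results}

Let $\mathcal C$ be the contour from $\infty e^{-2\pi i/3}$ to $0$ to $\infty e^{2\pi i/3}$ along two rays. The hard edge Pearcey process is the determinantal process on $\R\times[0,\infty)$ with the extended kernel
\begin{multline}\label{Kcrit}
K^{\rm crit}_\alpha(\tau,x;\tau',y)=-\one_{\tau>\tau'}P_{\tau-\tau'}(x,y)\\
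+\frac{y^\alpha}{2\pi i}\int_0^\infty du\int_{\mathcal C}dv\;
e^{-u^2/2-\tau u+v^2/2+\tau'v}\,\frac{u^\alpha\varphi(-xu)\varphi(-yv)}{u-v}.
\end{multline}
Up to conjugation and transposition this is the kernel of \cite{DV,Ku}. We write $\xi_j(\tau)\in[0,\infty]$ for its $j$th smallest point at time $\tau$.

Let $N_t(x)$ be the number of paths in $[0,x]$ at time $t$. We make two assumptions.
\begin{enumerate}
\item[(A)] For some constant $M$ we have $a_n,b_n\le M$ and $\sum_j a_j^{-2}\le Mn$. Moreover $\sqrt n\,a_1\to\infty$.
\item[(B)] For two different times $t\in(0,1)$,
\[
\lim_{x\downarrow0}\ \liminf_{n\to\infty}\ \frac{\E N_t(x)}{nx}=\infty .
\]
\end{enumerate}
Assumption (A) holds if the $a_j$ lie in a compact subset of $(0,\infty)$ and the $b_j$ are bounded. Assumption (B) expresses that the paths do come to the hard edge and stay there for some time.

Our main result is the following.

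\begin{theorem}\label{main}
Let $\alpha>-1$, assume {\rm(A)} and {\rm(B)}, and define
\begin{equation}\label{tn}
t_n=\frac{\det\big[\varphi(n^2a_ib_j)\big]_{i,j=1}^n}
{\det\Big[\varphi(n^2a_ib_j)+\dfrac{\varphi(0)}{na_i}\Big]_{i,j=1}^n}.
\end{equation}
Then $t_n$ stays in a compact subset of $(0,1)$, and there is a sequence $c_n$ in a compact subset of $(0,\infty)$ such that
\begin{equation}\label{limit}
\frac{n^{3/2}}{c_n}\,x_j\Big(t_n-\frac{c_n\tau}{\sqrt n}\Big)\ \longrightarrow\ \xi_j(\tau)
\end{equation}
in distribution, jointly for any finite set of pairs $(j,\tau)$. The rescaled multi-time correlation functions converge vaguely to those given by \eqref{Kcrit}.

Suppose in addition that $\inf_n a_1>0$, that $t_n\to t^*$, and that the normalized mean distribution of the paths at each time $t<t^*$ converges weakly to a measure $\mu_t$. Then
\begin{equation}\label{cstar}
\lim_{n\to\infty}c_n=\lim_{t\uparrow t^*}\frac{m_2(t)^{1/2}}{m_1(t)^2},\qquad m_r(t)=\int x^{-r}\,d\mu_t(x).
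\end{equation}
\end{theorem}

Assumption (B) can be checked on the boundary data. It holds if, for some $u\in(0,1]$ and $a,b>0$ with $4ab<u^2$, at least $un$ starting points are $\le a$ and at least $un$ ending points are $\le b$; see Section~\ref{sec:TP}. For the model of \cite{DKRZ} the constants are explicit.

\begin{corollary}\label{cor}
Let $a_j=a$ and $b_j=b$ with $0<ab<1/4$, and put
\[
c^\pm=\frac{t^\pm(1-t^\pm)}{(1-4ab)^{1/4}} .
\]
Then for both signs, and in the sense of Theorem~\ref{main},
\[
\frac{n^{3/2}}{c^\pm}\,x_j\Big(t^\pm\pm\frac{c^\pm\tau}{\sqrt n}\Big)\ \longrightarrow\ \xi_j(\tau).
\]
\end{corollary}

When all paths end at the origin, the kernel itself converges under a single condition of Lindeberg type. We write $p_r(x)=\sum_jx_j^{-r}$.

\begin{theorem}\label{onesided}
Let $b_j=0$ for all $j$, suppose that $a_1^2\,p_2(a)\to\infty$, and put
\[
t_n=\frac{n}{n+p_1(a)},\qquad c_n=\frac{n^{3/2}p_2(a)^{1/2}}{(n+p_1(a))^2}.
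\]
Then the paths have an extended correlation kernel $K_n$ for which
\[
\frac{c_n}{n^{3/2}}K_n\Big(t_n-\frac{c_n\tau}{\sqrt n},\frac{c_nx}{n^{3/2}};\,t_n-\frac{c_n\tau'}{\sqrt n},\frac{c_ny}{n^{3/2}}\Big)\to K^{\rm crit}_\alpha(\tau,x;\tau',y)
\]
for all $\tau,\tau'\in\R$, locally uniformly in $x,y>0$.
\end{theorem}

For $a_j=a$ we get $t_n=a/(a+1)$ and $c_n=a/(a+1)^2$. With $\tau=\tau'$ this is the limit of \cite{KMW2}, with the kernel in another form.

\begin{remark}
One time of contact would not be enough in Theorem~\ref{main}. For $ab=1/4$ the paths touch the hard edge once, and the limit is the hard edge tacnode process \cite{De,DV}. The condition $\sqrt n\,a_1\to\infty$ cannot be dropped either, since boundary points of order $n^{-1/2}$ change the limit \cite{DF,Ku}. For $b\ne0$ we prove convergence in distribution and vague convergence of the correlation functions. We do not prove pointwise convergence of a kernel in that case.
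\end{remark}

\subsection{Outline of the proof}

After a change of variables the paths become a Doob transform of a \emph{free process}, which corresponds to $b=0$ (Section~\ref{sec:transf}). The free process has an explicit kernel and serves as the local model (Section~\ref{sec:free}).

Expanding the Doob function in Schur polynomials defines a random partition (Section~\ref{sec:part}). For $n=1$ this is the random integer in the Pitman--Yor decomposition of Bessel bridges \cite{PY}. Similar expansions are classical for unitary matrix integrals, see e.g.\ \cite{No}. The key step is that (B) forces the partition to have at most $(1-\varepsilon)n$ rows. This bounds the extra drift. It also shows that a certain ratio of Schur functions predicts the time left until contact with an error $o(n^{-3/2})$ in the new time variable (Section~\ref{sec:evol}).

In Section~\ref{sec:limit} we enclose the paths between two free processes during a short time. Such a local comparison was used for the ordinary Pearcey process by Huang, Yang and Zhang \cite{HYZ}. Unlike there, we need no estimates on the locations of the individual paths.

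Throughout, $C$ and $c$ are positive constants independent of $n$, and $n$ is large. The symbols $O_P$ and $o_P$ refer to bounds in probability. The words increasing and decreasing are meant in the weak sense.

\section{Transformation of the paths and total positivity}\label{sec:transf}

\subsection{The transformation}

For real $\omega$ put $\hat\theta=\theta/(1+\omega\theta)$ and $\hat x=x/(1+\omega\theta)^2$, and define $\hat\theta',\hat y$ from $\theta',y$ in the same way. From \eqref{defP},
\begin{equation}\label{proj}
P_{\hat\theta'-\hat\theta}(\hat x,\hat y)\,d\hat y=
\Big(\frac{1+\omega\theta}{1+\omega\theta'}\Big)^{\alpha+1}
\exp\Big(\frac{\omega y}{1+\omega\theta'}-\frac{\omega x}{1+\omega\theta}\Big)P_{\theta'-\theta}(x,y)\,dy ,
\end{equation}
as long as $\theta<\theta'$ and $1+\omega\theta,\,1+\omega\theta'>0$. We use this with $\omega=-n$ and set
\begin{equation}\label{change}
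\theta(t)=\frac{t}{n(1-t)},\qquad X_j(\theta(t))=\frac{x_j(t)}{(1-t)^2},\qquad \beta_j=n^2b_j,\qquad |\beta|=\sum_j\beta_j .
\end{equation}
Then $X(\theta)$, $\theta\ge0$, is the Markov process started at $a$ with transition density
\begin{equation}\label{trans}
e^{-|\beta|\theta}\det[P_\theta(x_i,y_j)]\,\frac{D(y)}{D(x)},\qquad D(x)=\det[\varphi(\beta_jx_i)].
\end{equation}
We have $L\varphi(\beta_j\,\cdot)=\beta_j\varphi(\beta_j\,\cdot)$. Hence $X$ is a Doob transform of $n$ independent copies of the diffusion, and its generator is
\begin{equation}\label{gen}
\A F=D^{-1}(\mathbf L-|\beta|)(DF),\qquad \mathbf L=\sum_iL_{x_i}.
\end{equation}
For $\beta=0$ the function $D$ is replaced by $\Delta(x)=\prod_{i<j}(x_j-x_i)$, and we call $X$ the \emph{free process}. In general, the law of $X$ up to time $\theta$ is the free law reweighted by $J(X(\theta))$, where
\[
J(x)=\frac{D(x)}{\Delta(x)\Delta(\beta)} .
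\]

The number $t_n$ is continuous in the boundary data. So is the law of the paths on $[1/n,1-1/n]$, in total variation. After a perturbation that changes both by less than $e^{-n}$, we may assume in the proof of Theorem~\ref{main} that the $a_j$ are distinct and that the $b_j$ are distinct and positive.

\subsection{Total positivity}\label{sec:TP}

Increasing sequences are ordered coordinatewise. A function $f\ge0$ is called MTP$_2$ if $f(x\vee x')f(x\wedge x')\ge f(x)f(x')$. This property is preserved by products, by limits, and by restriction to a sublattice. The FKG inequality says that increasing functions are non-negatively correlated under an MTP$_2$ probability density \cite{KR}. Hence reweighting such a density by an increasing function makes it stochastically larger, and reweighting by a decreasing function makes it smaller.

The kernels $x^y$, $\varphi(xy)$ and $P_\theta(x,y)$ are strictly totally positive for $x>0$ \cite{Ka}. The next lemma is classical, and we recall its proof.

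\begin{lemma}\label{TP}
Let $k(x,y)$ be strictly totally positive, and let $D_m=\det[k(x_i,y_j)]_{i,j=1}^m$ for increasing sequences $x$ and $y$.
\begin{enumerate}
\item[\rm(a)] $D_n$ is {\rm MTP}$_2$ in $(x,y)$. In particular $D_n(x,y')/D_n(x,y)$ is increasing in $x$ if $y\le y'$.
\item[\rm(b)] For $m<n$, the ratio $D_n/D_m$ is decreasing in $x_1,\dots,x_m,y_1,\dots,y_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By raising one coordinate at a time, starting with the last, we reduce to the case where just two coordinates vary. If these are $x_i$ and $y_j$, the Desnanot--Jacobi identity shows that the difference of the two sides is a product of two positive minors. If they are $y_i<y_i'<y_j<y_j'$, write $[u,v]$ for the determinant with columns $u$ and $v$ in the places $i$ and $j$. Then
\[
[y_i,y_j][y_i',y_j']-[y_i,y_j'][y_i',y_j]=[y_i,y_i'][y_j,y_j'],
\]
and both factors on the right have the sign $(-1)^{j-i-1}$. Two rows are treated in the same way.

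(b) It is enough to take $n=m+1$. Use the last identity with $j=n$ and with the column $y_n'$ replaced by the last unit vector.
\end{proof}

\begin{lemma}\label{compare}
Let $m\le n$, $a'\ge a_m$ and $b'\ge b_m$. Then $(x_1(t),\dots,x_m(t))$ is stochastically smaller than the positions at time $t$ of $m$ non-intersecting paths from $a'$ to $b'$ with the same transition density.
\end{lemma}

\begin{proof}
Condition on $x_{m+1}(t),\dots,x_n(t)$. By Lemma~\ref{TP}, the conditional density is the MTP$_2$ density of the $m$ paths times a decreasing function.
\end{proof}

We quote the following from \cite{DKRZ}. Let $a_j=a$, $b_j=b$ and $0<ab<1/4$. For $t\ne t^\pm$ the normalized mean density converges to the density of a probability measure $\mu_t$ that does not depend on $\alpha$. For $t<t^-$ the support of $\mu_t$ is a compact subset of $(0,\infty)$. For $t^-<t<t^+$ its density behaves like a positive multiple of $x^{-1/2}$ as $x\downarrow0$.

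A system of $m$ paths with transition density $P_{t/n}$ on a time interval of length $s$ becomes our model with $m$ in place of $n$ when space is divided by $sm/n$. Together with Lemma~\ref{compare} and the quoted result, this proves the criterion for (B) stated after Theorem~\ref{main}.

\subsection{The counting function}

\begin{lemma}\label{bern}
The random variable $N_t(x)$ is distributed as a sum of independent Bernoulli variables. In particular $\operatorname{Var}N_t(x)\le\E N_t(x)$, and $N_t(x)\ge\frac12\E N_t(x)$ except with probability $e^{-\E N_t(x)/8}$.
\end{lemma}

\begin{proof}
We must show that $\E z^{N_t(x)}\ne0$ for $z\notin(-\infty,0]$. Put $f_i=P_{t/n}(a_i,\cdot)$, $g_j=P_{(1-t)/n}(\cdot,b_j)$ and $\chi=z\one_{(0,x]}+\one_{(x,\infty)}$. The expectation is a multiple of $\det[\int\chi f_ig_j]$. If it vanishes, there is a non-zero complex combination $f$ of the $f_i$ such that $\chi f$ is orthogonal to all $g_j$.

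Both families are Chebyshev systems. Hence for almost every real $\vartheta$, the function $\Re(e^{i\vartheta}\chi f)$ has at least $n$ sign changes, while $\Re(e^{i\vartheta}f)$ has at most $n-1$ zeros. We average over $\vartheta\in[0,2\pi]$. Multiplication by $z$ does not change the average number of zeros in $(0,x)$. If $f(x)\ne0$, a sign change at $x$ occurs for a fraction $|\arg z|/\pi<1$ of the angles. If $f(x)=0$, then $x$ is itself one of the $n-1$ zeros. In both cases the average number of sign changes is less than $n$, a contradiction.
\end{proof}

\section{The free process}\label{sec:free}

The finite $n$ formula used here is known, see \cite{DF,KT,DV}. Related limits for Brownian paths with general starting points are in \cite{NV}.

\begin{proposition}\label{free}
Let $X$ be the free process started at $a$, where $a_1^2p_2(a)\to\infty$. Write $p_r=p_r(a)$ and $\sigma=p_2^{1/2}/p_1^2$. At finitely many times $\theta=1/p_1-\sigma(\tau+o(1))$, with distinct values of $\tau$, the extended kernel of $X/\sigma$ converges to \eqref{Kcrit}, and $X_j(\theta)/\sigma\to\xi_j(\tau)$ jointly in distribution.
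\end{proposition}

\begin{proof}
Suppose first that the $a_j$ are distinct, and let $l_j$ be their Lagrange polynomials. The operator $L$ preserves the polynomials of degree less than $n$. So the Eynard--Mehta theorem, see \cite{Jo2}, gives the kernel
\[
\widehat K(\theta,x;\theta',y)=\sum_j(e^{-\theta L}l_j)(x)\,P_{\theta'}(a_j,y)-\one_{\theta<\theta'}P_{\theta'-\theta}(x,y).
\]
The reflection $x\mapsto-x$ changes $L$ into $-L$. Therefore $(e^{-\theta L}l_j)(x)=\int_0^\infty P_\theta(-x,z)l_j(-z)\,dz$. With $R(z)=\prod_j(1+z/a_j)$, the residue theorem turns the sum into
\begin{equation}\label{double}
\frac1{2\pi i}\int_0^\infty dz\int_{\mathcal C}dw\;P_\theta(-x,z)P_{\theta'}(-w,y)\frac{R(z)}{(z-w)R(w)} .
\end{equation}
By continuity this also holds if some of the $a_j$ coincide.

Put $\gamma_j=1/(a_jp_2^{1/2})$. Then $\sum\gamma_j^2=1$ and $\max\gamma_j=\gamma_1\to0$. Also $\sigma p_1\le\gamma_1$, so that $p_1\theta\to1$ and $1/\theta=p_1+\tau_np_2^{1/2}$ with $\tau_n\to\tau$; similarly for $\theta'$. We replace $x,y$ by $\sigma x,\sigma y$ and substitute $z=u/p_2^{1/2}$, $w=v/p_2^{1/2}$. Then $\sigma$ times \eqref{double} equals
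\[
\frac{e^{\sigma x/\theta-\sigma y/\theta'}}{(p_1^2\theta\theta')^{\alpha+1}}\,\frac{y^\alpha}{2\pi i}
\int_0^\infty du\int_{\mathcal C}dv\;\frac{E_n(u)e^{-\tau_nu}}{E_n(v)e^{-\tau_n'v}}\,
\varphi\Big(\frac{-xu}{(p_1\theta)^2}\Big)\varphi\Big(\frac{-yv}{(p_1\theta')^2}\Big)\frac{u^\alpha}{u-v},
\]
where $E_n(u)=\prod_j(1+\gamma_ju)e^{-\gamma_ju}\to e^{-u^2/2}$. The first factor tends to $1$.

For $r>0$, the derivative of $r-\log(1+r)$ is at least $\frac12\min(r,1)$. On $\mathcal C$ with $|v|=r$ we have $\log|(1+v)e^{-v}|=\frac12(r+\log(1-r+r^2))$, and its derivative obeys the same bound. So both functions are at least $\frac14\min(r^2,r)$. Summing over $j$, we obtain
\[
E_n(r),\ \ |E_n(re^{\pm2\pi i/3})|^{-1}\ \le\ \exp\big(-\tfrac14\min(r^2,r/\gamma_1)\big).
\]
Furthermore $|\varphi(z)|\le Ce^{C\sqrt{|z|}}$, and $u^\alpha/|u-v|$ is integrable near $u=v=0$. Dominated convergence gives the integral in \eqref{Kcrit}. The other term converges because $\sigma P_{\sigma s}(\sigma x,\sigma y)=P_s(x,y)$.

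After division by $y^\alpha$ the convergence is uniform on compact subsets of $[0,\infty)^2$. By Hadamard's inequality the Fredholm expansions converge. Hence the point processes converge, and so do their ordered points.
\end{proof}

Theorem~\ref{onesided} follows from Proposition~\ref{free} by the change of variables \eqref{change}.

\section{The random partition}\label{sec:part}

From now on we assume (A) and (B).

\subsection{Definition}

For $\ell\in\mathbb Z^n$ let $A_\ell(x)=\det[x_i^{\ell_j}]$. A sequence $0\le\ell_1<\dots<\ell_n$ corresponds to the partition with parts $\ell_j-j+1$, and $s_\ell=A_\ell/\Delta$ is its Schur polynomial \cite{Ma}. By the Cauchy--Binet formula,
\begin{equation}\label{expansion}
J(x)=\sum_\ell w(\ell)s_\ell(\beta)s_\ell(x),\qquad w(\ell)=\prod_j\frac1{\ell_j!\,\Gamma(\ell_j+\alpha+1)} .
\end{equation}
We write $\av{\cdot}_x$, or simply $\av\cdot$, for the average over $\ell$ with weights proportional to the terms of \eqref{expansion}. These weights are MTP$_2$. Since $w$ decays faster than exponentially, the series below may be differentiated term by term.

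Let $e_j$ be the unit vectors, and put
\[
\psi(m)=m(m+\alpha),\qquad \rho_j=A_{\ell-e_j}(x)/A_\ell(x)\ge0 .
\]
Acting on the columns of the determinant, we find for all $\ell\in\mathbb Z^n$
\begin{equation}\label{rules}
p_1A_\ell=\sum_jA_{\ell-e_j},\qquad \sum_i\partial_iA_\ell=\sum_j\ell_jA_{\ell-e_j},\qquad \mathbf LA_\ell=\sum_j\psi(\ell_j)A_{\ell-e_j}.
\end{equation}
Since $\mathbf LD=|\beta|D$, it follows that
\begin{equation}\label{sumrule}
\sum_j\rho_j=p_1(x),\qquad \Big\langle\sum_j\psi(\ell_j)\rho_j\Big\rangle=|\beta|\le Mn^3 .
\end{equation}

\subsection{A bound on the number of rows}

Let $t'<t''$ be the two times in (B), and put $\theta_-=\theta(t')$ and $\theta_+=\theta(\frac12(t'+t''))$.

\begin{proposition}\label{sat}
There is $\varepsilon>0$ such that, with $k=\lfloor\varepsilon n\rfloor$ and
\[
G=\{\ell:\ \ell_j=j-1\text{ for }1\le j\le k\},
\]
we have $\E\av{\one_{G^c}}_{X(\theta_+)}\le e^{-cn}$.
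\end{proposition}

\begin{proof}
\emph{Step 1.} Put $s=t''-t'$. By (B), there is $x_0>0$ with $\E N_t(x_0)\ge10nx_0/s$ for $t=t',t''$. Let $m=\lceil4nx_0/s\rceil$. By Lemma~\ref{bern}, both $x_m(t')$ and $x_m(t'')$ are at most $sm/(4n)$ with probability tending to one. We condition on the positions at these two times and apply Lemma~\ref{compare} on $[t',t'']$. After rescaling, the $m$ comparison paths form the model with $a=b=1/4$, for which $t^-<1/2<t^+$. Hence, at the midpoint of $[t',t'']$, we have $\liminf_n\E N_t(x)/n\ge c\sqrt x$ for all small $x$. By Lemma~\ref{bern} again, there is a constant $A$ such that for every small fixed $u>0$
\begin{equation}\label{hardedge}
\PP\big(X_{\lceil un\rceil}(\theta_+)>Au^2\big)\le e^{-c(u)n}.
\end{equation}

\emph{Step 2.} Fix $x$. By Lemma~\ref{TP}(a), $\ell$ becomes stochastically larger if all $\beta_j$ are raised to $B=Mn^2$. As $G^c$ is an increasing event, we may therefore use the weights $w(\ell)\Delta(\ell)B^{|\ell|}A_\ell(x)$, where $|\ell|=\sum\ell_j$.

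Take $m<n$, condition on $\ell_{m+1},\dots,\ell_n$, and write $\ell'=(\ell_1,\dots,\ell_m)$. Put
\[
\gamma=Bx_m\exp\Big(-\sum_{i>m}\frac1{\ell_i}\Big),\qquad \gamma'=\gamma\max\Big(1,\frac1{1+\alpha}\Big).
\]
The conditional weight of $\ell'$ is proportional to $\Delta(\ell')^2\gamma'^{|\ell'|}/\prod_{j\le m}\ell_j!^2$ times
\[
\one_{\ell_m<\ell_{m+1}}\cdot
\prod_{j\le m}\frac{(\gamma/\gamma')^{\ell_j}\,\ell_j!}{\Gamma(\ell_j+\alpha+1)}\cdot
\prod_{j\le m<i}(\ell_i-\ell_j)e^{\ell_j/\ell_i}\cdot
\frac{A_\ell(x)}{A_{\ell'}(x_1,\dots,x_m)}\cdot
\frac{A_{\ell'}(x_1,\dots,x_m)}{\Delta(\ell')\,x_m^{|\ell'|}} .
\]
All five factors are decreasing in $\ell'$. This is elementary for the first three. For the fourth it is Lemma~\ref{TP}(b), and for the fifth it is a confluent case of Lemma~\ref{TP}(a).

The weight in front is that of the Poissonized Plancherel measure with parameter $\gamma'$, restricted to partitions with at most $m$ rows. By the FKG inequality, the partition $\ell'$ is stochastically smaller than an unrestricted Poissonized Plancherel partition. The first row and first column of the latter are distributed like the longest increasing subsequence of a Poisson sample, see \cite{Ro}. By the first moment bound, each has length at least $r$ with probability at most $\gamma'^r/r!^2$. Thus for integers $r\ge2e\sqrt{\gamma'}$, and $r\le m$ in the second inequality,
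\begin{equation}\label{planch}
\PP(\ell_m\ge m-1+r\mid\ell_{m+1},\dots,\ell_n)\le4^{-r},\qquad
\PP(\ell_{m-r+1}>m-r\mid\ell_{m+1},\dots,\ell_n)\le4^{-r}.
\end{equation}

\emph{Step 3.} Let $m_i=2^{i+1}k$ for $0\le i\le I$, where $I$ is chosen below and $\varepsilon$ is small depending on $I$. By \eqref{hardedge} it is enough to consider $x$ with $x_{m_i}\le2A(m_i/n)^2$ for all $i$. For $m=m_i$ we then have $\gamma\le2MAm_i^2$. The first bound in \eqref{planch} gives a constant $A'$, depending only on $M,A,\alpha$, such that $\ell_{m_i}\le A'm_i$ for $1\le i\le I$, except with probability $I4^{-k}$.

On this event $\sum_{j>2k}1/\ell_j\ge I/(2A')$. So for $m=2k$ we have $\gamma\le8MAk^2e^{-I/(2A')}$. We fix $I$ so large that this implies $2e\sqrt{\gamma'}\le k$. The second bound in \eqref{planch} with $r=k$ shows that $\ell\in G$, except with a further probability $4^{-k}$.
\end{proof}

We keep $k$ and $G$ as in Proposition~\ref{sat}. The set $G$ is a sublattice and consists of the partitions with at most $n-k$ rows.

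\subsection{A bound on the drift}

Let $J_G$ be the sum \eqref{expansion} restricted to $\ell\in G$, and let $\kappa=eMn^3/k^2=O(n)$.

\begin{lemma}\label{drift}
For all $x$ and $i$,
\[
0\le\partial_i\log J_G\le\kappa,\qquad 0\le\partial_i\log J\le\kappa+C\big(n^3p_1(x)\av{\one_{G^c}}\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The lower bounds hold because Schur polynomials have non-negative coefficients. As a function of $y=x_i$, write $J_G=F(y)=\sum_mF_my^m$. Let $x'$ denote the other variables. By the branching rule, and with partitions as indices,
\[
F_m=\sum_{\mu\in G}s_\mu(x')\sum_\lambda w(\lambda)s_\lambda(\beta),
\]
where $\lambda\in G$ arises from $\mu$ by adding a horizontal strip of $m$ boxes. A box of content $c$ divides $w$ by $\psi(n+c)$. In the strip the numbers $n+c$ are distinct, and they exceed $k$ because $\lambda\in G$. Hence $w(\lambda)\le w(\mu)/\prod_{j=1}^mk(k+j)$. By Pieri's rule, $\sum_\lambda s_\lambda(\beta)\le\binom{n+m-1}{m}(Mn^2)^ms_\mu(\beta)$. Thus
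\[
F_m\le F_0\,\frac{(Mn^3/k^2)^m}{m!},\qquad\text{and so}\qquad F(ey)\le F(0)e^{\kappa y}.
\]
Since $\log F$ is increasing and convex in $\log y$, we get $yF'(y)/F(y)\le\log\big(F(ey)/F(y)\big)\le\kappa y$. This is the first claim.

It follows that $\partial_i\log J\le\kappa+\av{\one_{G^c}\partial_i\log s_\ell}$. By \eqref{rules} and $\sum_i\partial_i\Delta=0$, we have $\partial_i\log s_\ell\le\sum_j\ell_j\rho_j$. The second claim now follows from the Cauchy--Schwarz inequality, \eqref{sumrule}, and $\ell_j^2\le C\psi(\ell_j)$.
\end{proof}

\subsection{Definition and properties of the ratio $Q$}

For $\ell$ with $\ell_1=0$ we define
\[
Q=Q(\ell,x)=\rho_1=\frac{A_{\ell-e_1}(x)}{A_\ell(x)},\qquad \Pi(\ell)=\prod_{j\ge2}\Big(1+\frac1{\ell_j}\Big).
\]
For the empty partition $Q=p_1(x)$, the reciprocal of the critical time in Proposition~\ref{free}. We shall see that $1/Q$ plays the same role in general.

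\begin{lemma}\label{Qbounds}
Let $\ell\in G$.
\begin{enumerate}
\item[\rm(a)] $-x_i^{-2}\le\partial_iQ\le0$ and $k/x_n\le Q\le p_1$.
\item[\rm(b)] $Q$ is decreasing in $\ell$ and $Q/\Pi$ is increasing in $\ell$.
\item[\rm(c)] If $j>k$ and $\rho_j\ne0$, then $\nabla_j:=Q(\ell-e_j)-Q(\ell)$ satisfies $0\le\nabla_j\le p_1/\ell_j^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{TP}(a), each $\rho_j$ is decreasing in $x$, and $Q$ is decreasing in $\ell$. Since $\sum\rho_j=p_1$, the bounds on $\partial_iQ$ and the upper bound on $Q$ follow.

Taking differences of consecutive rows gives
\[
A_\ell(x)=\prod_ix_i^{\ell_1}\prod_{j\ge2}(\ell_j-\ell_1)\int_{x_i<y_i<x_{i+1}}\det\big[y_i^{\ell_{j+1}-\ell_1-1}\big]_{i,j=1}^{n-1}\,dy .
\]
Applying this to $\ell$ and to $\ell-e_1$, we see that $Q/\Pi$ is the mean of $\prod y_i/\prod x_i$ under the density proportional to $\det[y_i^{\ell_{j+1}-1}]$ on the domain of integration. This mean is at least $1/x_n$. It is increasing in $\ell$ by Lemma~\ref{TP}(a) and the FKG inequality. Since $\Pi\ge k$ on $G$, parts (a) and (b) are proved. Part (c) follows because $\Pi(\ell)/\Pi(\ell-e_j)=1-\ell_j^{-2}$.
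\end{proof}

The next inequality is the basis of Section~\ref{sec:evol}.

\begin{lemma}\label{convex}
There is a constant $C$ such that for every convex $g\ge0$ of class $C^2$,
\[
\A\av{\one_Gg(Q)}\le\Big\langle\one_G\big[g'(Q)Q^2+C|g'(Q)|\,p_2+g''(Q)\,p_3\big]\Big\rangle .
\]
\end{lemma}

\begin{proof}
Let $\ell\in G$. Put $Q_2=A_{\ell-2e_1}/A_\ell$ and $Q_{11}=A_{\ell-e_1-e_2}/A_\ell$. Sums over $j$ will run over $j>k$ with $\rho_j\ne0$. We apply the three identities \eqref{rules} to $A_{\ell-e_1}=QA_\ell$ and subtract $Q$ times the same identities for $A_\ell$. Since $\psi(\pm1)=1\pm\alpha$, this gives
\begin{align*}
Q_2+Q_{11}&=Q^2-\sum_j\rho_j\nabla_j,\\
Q_2-Q_{11}&=-\sum_i\partial_iQ+\sum_j\ell_j\rho_j\nabla_j,\\
\frac{\mathbf L(QA_\ell)-Q\,\mathbf LA_\ell}{A_\ell}&=(1-\alpha)Q_2+(1+\alpha)Q_{11}+\sum_j\psi(\ell_j)\rho_j\nabla_j .
\end{align*}
By Lemma~\ref{Qbounds} and $p_1^2\le np_2$, the first two identities show that
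\[
(1-\alpha)Q_2+(1+\alpha)Q_{11}=Q^2+\mathcal E,\qquad |\mathcal E|\le Cp_2 .
\]
The third identity and the chain rule then give
\begin{align*}
\frac{\mathbf L(g(Q)A_\ell)}{A_\ell}
&=g'(Q)(Q^2+\mathcal E)+g''(Q)\sum_ix_i(\partial_iQ)^2+\sum_j\psi(\ell_j)\rho_j\big[g(Q)+g'(Q)\nabla_j\big]\\
&\le g'(Q)(Q^2+\mathcal E)+g''(Q)\,p_3+\sum_j\psi(\ell_j)\rho_j\,g\big(Q(\ell-e_j)\big).
\end{align*}
Here we used Lemma~\ref{Qbounds}(a) and convexity.

Now $D=\sum_\ell d_\ell A_\ell$ with $d_\ell=w(\ell)A_\ell(\beta)$. From $|\beta|A_\ell(\beta)=\sum_{i=1}^nA_{\ell+e_i}(\beta)$ we get $|\beta|d_\ell=\sum_{i=1}^n\psi(\ell_i+1)d_{\ell+e_i}$. Since $g\ge0$, and since $\ell-e_j\in G$ in the sums above,
\[
\sum_{\ell\in G}d_\ell\sum_j\psi(\ell_j)A_{\ell-e_j}\,g\big(Q(\ell-e_j)\big)\le|\beta|\sum_{\ell\in G}d_\ell A_\ell\,g(Q(\ell)).
\]
The lemma follows from \eqref{gen}.
\end{proof}

With $g=1$ we find that $\av{\one_{G^c}}_{X(\theta)}$ is a submartingale. By Proposition~\ref{sat},
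\begin{equation}\label{bad}
\E\av{\one_{G^c}}_{X(\theta)}\le e^{-cn},\qquad 0\le\theta\le\theta_+ .
\end{equation}

\subsection{The critical time}

We put
\[
q=\av{\one_{\ell_1=0}\,Q}_a,\qquad T=1/q .
\]
The denominator of \eqref{tn} has the same Cauchy--Binet expansion as the numerator, except that $a_i^0$ is replaced by $a_i^0+a_i^{-1}/n$. Hence $1/t_n=1+q/n$, that is, $\theta(t_n)=T$.

\begin{lemma}\label{initial}
We have $cn\le q\le\sqrt M\,n$ and $\av{\one_G|Q-q|}_a=O(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Qbounds}(a) and (A), $k/M\le Q\le p_1(a)\le\sqrt M\,n$ on $G$. With \eqref{bad} this gives the first claim. It also gives $q=\av Q_G+o(1)$, where $\av\cdot_G$ is the average conditioned on $G$.

Let $f(\ell)=\sum_jF(\ell_j)$ with $F(m)=-k\log(1+1/\max(m,k))$. On $G$ this is a constant minus $k\log\Pi$. The function $F$ is increasing, its total increase is at most $1$, and $F(m+1)-F(m)\le1/(m+1)$. For $m\ge1$ we also have $\psi(m+1)/\psi(m)\ge(m+1)/m\ge e^{1/(m+1)}$. So $e^{-f}\prod_j\psi(\ell_j)$ is increasing.

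Reweighting the law of $\ell$ by $\prod_j\psi(\ell_j)$ produces the law of $\ell+(1,\dots,1)$. By the convexity of $s\mapsto\log\av{e^{sf}}$ and the FKG inequality,
\[
\log\av{e^f}\le\frac{\av{fe^f}}{\av{e^f}}\le\big\langle f(\ell+(1,\dots,1))\big\rangle\le\av f+1 .
\]
The last step uses that the $\ell_j$ are distinct. Since $\max(y,0)\le e^{y-1}$, we obtain $\av{|f-\av f|}\le2$. Therefore $\av{|\log\Pi-\av{\log\Pi}_G|}_G\le8/k$.

Let $U$ and $V$ be $-\log Q$ and $\log(Q/\Pi)$, centered with respect to $\av\cdot_G$. Both are increasing on $G$ by Lemma~\ref{Qbounds}(b). By the FKG inequality,
\[
\av{|U|}_G\le\av{(U+V)\operatorname{sgn}U}_G\le\av{|U+V|}_G\le8/k .
\]
As $Q=O(n)$, the second claim follows.
\end{proof}

\section{Evolution up to the critical time}\label{sec:evol}

In this section $p_r$ stands for $p_r(X(\theta))$, and
\[
\delta=n^{-4/3},\qquad h=T-\theta,\qquad Y(\theta)=n^3h^4p_2 .
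\]
By (A) and Lemma~\ref{initial}, both $nT$ and $Y(0)$ are bounded away from $0$ and $\infty$.

\begin{proposition}\label{evol}
We have $\limsup t_n\le t'$, and hence $T+\delta<\theta_+$. Moreover the following hold.
\begin{enumerate}
\item[\rm(a)] With probability tending to one, $|hp_1-1|\le Cnh+n^{-1/6}$ for all $\theta\in[0,T-\delta]$. At $\theta=T-\delta$ we have $1/p_1=\delta+o_P(n^{-3/2})$.
\item[\rm(b)] Uniformly for $\theta,\theta'\in[0,T-\delta]$, we have $|\log Y(\theta)-\log Y(\theta')|\le Cn|\theta-\theta'|+o_P(1)$.
\item[\rm(c)] For deterministic $\theta\in[0,T-\delta]$, we have $p_3=O_P\big((nh)^{-6}(p_3(a)+1/h)\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $K>\sqrt M$ with $3|\beta|/\psi(k)\le Kn$, and put $\Lambda(\theta)=Kn+n^{-3/2}h^{-2}$. Let $\theta_*=\min(T-\delta,\theta_+)$. Let $\zeta$ be the minimum of $\theta_*$ and the first time at which one of the inequalities
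\begin{equation}\label{stop}
\av{\one_{G^c}}_{X(\theta)}<n^{-5},\qquad |p_1-1/h|<\Lambda,\qquad Y<K'
\end{equation}
fails. The constant $K'>\sup_nY(0)$ is chosen below. All three inequalities hold at time $0$. We shall use repeatedly that
\[
\int_0^{\theta_*}n^{-3/2}h^{-2}\,d\theta\le n^{-1/6},\qquad\int_0^{\theta_*}\Lambda\,d\theta=O(1).
\]
Up to time $\zeta$ we have $p_1=O(n^{4/3})$ and $p_2^{1/2}\le\sqrt{K'}\,n^{-3/2}h^{-2}$. In particular $X_1$ stays away from $0$, and It\^o's formula applies to the functions below. By Lemma~\ref{drift}, $u_i=\partial_i\log J\in[0,2\kappa]$ up to time $\zeta$.

\emph{The first inequality.} By \eqref{bad} and Doob's inequality, it holds on $[0,\theta_+]$ with probability tending to one.

\emph{The third inequality.} By \eqref{gen},
\[
\A=\mathbf L+\sum_i2x_i\Big(u_i+\sum_{j\ne i}\frac1{x_i-x_j}\Big)\partial_i .
\]
A direct computation gives
\begin{equation}\label{Apr}
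\A p_r=r\sum_{m=1}^rp_mp_{r+1-m}-r\alpha p_{r+1}-2r\sum_iu_ix_i^{-r}.
\end{equation}
So $\log Y$ has the drift
\[
4\Big(p_1-\frac1h\Big)-\frac4{p_2}\sum_iu_iX_i^{-2}-2\alpha\frac{p_3}{p_2}-4\frac{p_5}{p_2^2},
\]
and its quadratic variation grows at the rate $8p_5/p_2^2$. Both $p_3/p_2$ and $p_5/p_2^2$ are at most $p_2^{1/2}$, whose integral up to $\zeta$ is $O(n^{-1/6})$. This proves the estimate in (b) on $[0,\zeta]$, with a constant $C_1\ge4K+8\kappa/n$ that does not depend on $K'$. We choose $K'>2\sup_nY(0)e^{C_1nT}$. Then $Y(\zeta)<K'$ with probability tending to one.

\emph{The second inequality.} Put
\[
\eta=n^{-19/12},\qquad g(z)=\sqrt{z^2+\eta^2},\qquad Z=h^2Q-h,\qquad \Phi=\av{\one_Gg(Z)} .
\]
Then $g(Z)$ is a convex function of $Q$, with $|g'|\le1$ and $g''\le1/\eta$. Since $\partial_\theta Z=1-2hQ$, Lemma~\ref{convex} gives
\[
(\partial_\theta+\A)\Phi\le\big\langle\one_G\,g'(Z)(hQ-1)^2\big\rangle+Ch^2p_2+h^4p_3/\eta .
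\]
We have $(hQ-1)^2=Z(Q-1/h)$ and $0\le Zg'(Z)\le g(Z)$. Up to time $\zeta$ we also have $Q-1/h\le p_1-1/h\le\Lambda$. Using $p_3\le p_2^{3/2}$ we conclude that
\[
(\partial_\theta+\A)\Phi\le\Lambda\Phi+C\big(n^{-3}+n^{-9/2}/\eta\big)h^{-2}.
\]
At time $0$, Lemma~\ref{initial} gives $\Phi\le\eta+O(n^{-2})$. We apply It\^o's formula to $\Phi\exp(-\int_0^\theta\Lambda)$ and obtain
\begin{equation}\label{Phi}
\E\,\Phi(\zeta)\le C\big(\eta+n^{-2}+n^{-5/3}+n^{-19/6}/\eta\big)=O(n^{-19/12}).
\end{equation}

On $G$ we have $p_1-1/h=Z/h^2+\sum_{j>k}\rho_j$. By \eqref{sumrule}, $\av{\one_G\sum_{j>k}\rho_j}\le|\beta|/\psi(k)\le Kn/3$. At time $\zeta$ we have $\av{\one_G}\ge1/2$, and so
\begin{equation}\label{p1final}
|p_1-1/h|\le\tfrac23Kn+2h^{-2}\Phi=\tfrac23Kn+h^{-2}O_P(n^{-19/12}).
\end{equation}
This is less than $\Lambda$ with probability tending to one. We have shown that $\PP(\zeta=\theta_*)\to1$.

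\emph{Conclusion.} By (B) and Lemma~\ref{bern}, $p_1(X(\theta_-))/n\to\infty$ in probability. If $n(T-\theta_-)$ were bounded below by a positive constant along a subsequence, then $\theta_-\le\theta_*$, and \eqref{stop} would give $p_1(X(\theta_-))=O_P(n)$. Hence $\limsup t_n\le t'$ and $\theta_*=T-\delta$. Now (b) is proved, and (a) follows from \eqref{stop} and \eqref{p1final}, since $n\delta^2=n^{-5/3}$.

For (c), let $W=h^6p_3$. By \eqref{Apr} and $p_4\le p_3p_2^{1/2}$, up to time $\zeta$,
\[
(\partial_\theta+\A)W\le\big(6\Lambda+3|\alpha|p_2^{1/2}\big)W+3h^6p_2^2\le C\Lambda W+Cn^{-6}h^{-2}.
\]
As before, this gives $\E W(\theta\wedge\zeta)\le Cn^{-6}(p_3(a)+1/h)$, which proves (c).
\end{proof}

It remains to see that the scale of the local picture is not random. We define $\sigma>0$ by requiring that $n^3\sigma^2$ is a median of $Y(T-\delta)$. By Proposition~\ref{evol}(b), $n^{3/2}\sigma$ is bounded away from $0$ and $\infty$.

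\begin{lemma}\label{scale}
At time $T-\delta$ we have $p_2^{1/2}/p_1^2=\sigma(1+o_P(1))$, and $X_1^2p_2\to\infty$ in probability.
\end{lemma}

\begin{proof}
By (A), $p_3(a)\le Mn/a_1=o(n^{3/2})$. Parts (b) and (c) of Proposition~\ref{evol} then give $p_3/p_2^{3/2}=o_P(1)$ at every deterministic time in $[0,T-\delta]$. Since $X_1^{-3}\le p_3$, the second claim follows.

Fix $\epsilon\in(0,1)$ and let $\theta=(1-\epsilon)T$. In this paragraph the constants may depend on $\epsilon$. With probability tending to one, $cn\le p_2\le Cn$ and $X_1>x_0$, for some deterministic $x_0$ with $\sqrt n\,x_0\to\infty$. On this event
\[
p_2=\int_{x_0}^\infty2x^{-3}N(x)\,dx,\qquad N(x)\le Cnx^2,
\]
where $N(x)$ is the number of $X_j(\theta)\le x$. Thus the median of $N(x)$ is at most $Cnx^2$. By Lemma~\ref{bern} and Chebyshev's inequality, $\operatorname{Var}N(x)\le\E N(x)\le C'nx^2$ for $x\ge x_0$. By Minkowski's inequality, the standard deviation of the integral is $O(\sqrt n/x_0)=o(n)$. So $\log Y(\theta)$ differs from a deterministic sequence by $o_P(1)$.

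By Proposition~\ref{evol}(b), $\log Y(T-\delta)$ lies within $C\epsilon+o_P(1)$ of that sequence, with $C$ independent of $\epsilon$. Since $\epsilon$ is arbitrary, $Y(T-\delta)=n^3\sigma^2(1+o_P(1))$. The first claim now follows from $\delta p_1=1+o_P(1)$.
\end{proof}

\section{The limiting process}\label{sec:limit}

\subsection{Proof of Theorem~\ref{main}}

By Lemma~\ref{initial}, $t_n$ stays away from $0$ and $1$. We set
\[
c_n=n^{3/2}\sigma(1-t_n)^2 .
\]
By \eqref{change}, the time $t_n-c_n\tau/\sqrt n$ corresponds to $\theta=T-\sigma(\tau+o(1))$. So \eqref{limit} amounts to $X_j(\theta)/\sigma\to\xi_j(\tau)$. Note that $\sigma=o(\delta)$.

We condition on $X(T-\delta)=x$. By Proposition~\ref{evol}(a), Lemma~\ref{scale} and \eqref{bad}, it is enough to treat deterministic sequences $x=x^{(n)}$ with
\begin{equation}\label{good}
\frac1{p_1(x)}=\delta+o(\sigma),\qquad \frac{p_2(x)^{1/2}}{p_1(x)^2}=\sigma(1+o(1)),\qquad x_1^2p_2(x)\to\infty,
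\end{equation}
and $\E\big[\av{\one_{G^c}}_{X(T+\delta)}\mid X(T-\delta)=x\big]\to0$.

Let $X^0(s)$, $0\le s\le2\delta$, be the free process started at $x$. The conditional law of $X(T-\delta+s)$ is the law of $X^0$ reweighted by $J(X^0(2\delta))$. By the last condition on $x$, replacing $J$ by $J_G$ changes this law by $o(1)$ in total variation. Let $X^G$ be the resulting process. Let $X^1$ be the process obtained by reweighting $X^0$ with $\exp(\kappa\sum_jX_j^0(2\delta))$. We observe all three at finitely many times $s=\delta-\sigma(\tau+o(1))$ and at time $2\delta$.

By Lemma~\ref{TP}(a), the joint densities of $X^0$ and of $X^1$ at these times are MTP$_2$. By Lemma~\ref{drift}, $J_G(y)$ is increasing and $J_G(y)e^{-\kappa\sum y_j}$ is decreasing. The FKG inequality therefore gives, in the stochastic order,
\begin{equation}\label{sandwich}
X^0\le X^G\le X^1 .
\end{equation}

By \eqref{good} and Proposition~\ref{free}, $X^0_j(s)/\sigma\to\xi_j(\tau)$ jointly in distribution. To treat $X^1$, define $\omega=O(n)$ by $\omega/(1+2\omega\delta)=\kappa$. By \eqref{proj}, $X^1$ has the law of
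\[
s\mapsto(1+\omega s)^2\,X^0\Big(\frac s{1+\omega s}\Big).
\]
For $s\le2\delta$ we have $\omega s\to0$ and $s/(1+\omega s)=s+O(n^{-5/3})=s+o(\sigma)$. So Proposition~\ref{free} gives the same limit for $X^1$. Continuous increasing functions determine weak convergence on a finite power of $[0,\infty]$. Hence \eqref{sandwich} proves \eqref{limit}.

It follows that the number of rescaled paths in a bounded interval is tight. By Lemma~\ref{bern}, its mean and then all its moments are bounded. This gives the vague convergence of the correlation functions.

Finally, assume the hypotheses of \eqref{cstar} and fix $t<t^*$. Then $p_3(a)=O(n)$, and so $p_3(x(t))=O_P(n)$ by Proposition~\ref{evol}(c). By Lemma~\ref{bern}, the empirical distribution of $x(t)$ converges to $\mu_t$ in probability. Together these give $p_r(x(t))/n\to m_r(t)$ in probability for $r=1,2$. On the other hand, Proposition~\ref{evol}(a),(b) and Lemma~\ref{scale} show that
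\[
\log\frac{n^{3/2}p_2(x(t))^{1/2}}{p_1(x(t))^2}=\log c_n+O(t^*-t)+o_P(1).
\]
Letting $n\to\infty$ and then $t\uparrow t^*$, we obtain \eqref{cstar}. \qed

\subsection{Proof of Corollary~\ref{cor}}

Reversing time exchanges $a$ and $b$ and takes $t^+$ to the first critical time. So it is enough to consider $t^-$. Assumption (B) holds for any two times in $(t^-,t^+)$. We show that $t_n=t^-+O(1/n)$ and $c_n\to c^-$. This suffices, because the proof of Theorem~\ref{main} allows $o(1)$ errors in $\tau$. Put $d=\sqrt{1-4ab}$.

\emph{The critical time.} The estimates on the partition pass to confluent data by continuity, and now $Q=\Pi/a$. Let $\pi_j=\Delta(\ell+e_j)/\Delta(\ell)\ge0$. We use the first identity in \eqref{sumrule} and shift the summation index in $\av{\rho_j}$. This gives
\begin{equation}\label{shift}
\frac na-q=\Big\langle\sum_{j:\,\ell_j\ge1}\rho_j\Big\rangle_a=n^2b\,\Big\langle\sum_j\frac{\pi_j}{\psi(\ell_j+1)}\Big\rangle_a .
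\end{equation}
The partial fraction expansion
\[
\prod_j\frac{z-\ell_j}{z-\ell_j-1}=1+\sum_j\frac{\pi_j}{z-\ell_j-1}
\]
shows that $\sum_j\pi_j=n$. If $\ell_1=0$, differentiation at $z=0$ gives $\sum_j\pi_j/(\ell_j+1)^2=1/\Pi$. On $G$ we have $\pi_j=0$ for $j<k$, so there the last sum in \eqref{shift} equals $(1+O(1/n))/(aQ)$. Outside $G$ it is $O(n)$. By \eqref{bad} and Lemma~\ref{initial}, the number $y=q/n$ satisfies
\[
ay^2-y+b=O(1/n).
\]
The roots $(1\pm d)/(2a)$ of the left-hand side are simple, and $1/(1+y)$ maps them to $t^\mp$. Since $t_n=1/(1+y)$, and $\limsup t_n<t^+$ by Proposition~\ref{evol}, we get $t_n=t^-+O(1/n)$.

\emph{The scale.} We use \eqref{cstar}. As $\mu_t$ does not depend on $\alpha$, we may take $\alpha=0$. The paths are then the squared singular values of a complex matrix Brownian motion \cite{KO}, started at $\sqrt a\,I$ and conditioned on its singular values at time $1$. So the $x_j(t)$ are the squared singular values of
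\[
(1-t)\sqrt a\,I+t\sqrt b\,U+\sqrt{t(1-t)/n}\;H .
\]
Here $H$ has independent standard complex Gaussian entries. The unitary matrix $U$ is independent of $H$, with density proportional to $\exp(n\sqrt{ab}\operatorname{Tr}(U+U^*))$. For $ab<1/4$ its eigenangles have the limiting density $(1+2\sqrt{ab}\cos\vartheta)/(2\pi)$, see \cite{GW,Jo1}.

Let $\nu$ be the image of this measure under $\vartheta\mapsto|(1-t)\sqrt a+t\sqrt b\,e^{i\vartheta}|^2$, and let $M_r=\int x^{-r}d\nu$. By \cite{DS}, the Stieltjes transform $S(z)=\int(x-z)^{-1}d\mu_t(x)$ satisfies
\[
S(z)=\int\frac{d\nu(x)}{x/V(z)-zV(z)},\qquad V(z)=1+t(1-t)S(z).
\]
For $t<t^-$ both measures are supported away from $0$. The equation and its derivative at $z=0$ give $m_1=V(0)M_1$ and $m_2=V(0)^4M_2$. Hence $m_2^{1/2}/m_1^2=M_2^{1/2}/M_1^2$.

With $s=t/(1-t)$, elementary integration gives
\[
M_1=\frac{1-2bs}{(1-t)^2(a-bs^2)},\qquad M_2=\frac{a+bs^2-4abs}{(1-t)^4(a-bs^2)^3}.
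\]
At $t=t^-$ we have $a+bs^2=s$, $1-2bs=d$ and $a-bs^2=sd$. So $M_1=1/(t(1-t))$ and $M_2=M_1^2/d$. By \eqref{cstar}, $c_n\to t^-(1-t^-)/\sqrt d=c^-$. \qed

\end{document}
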